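# Symmetries of measures on Cantor sets: rounding up the representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all irreducible unitary representations of the group of homeomorphisms preserving a good measure on a Cantor set. More generally, we do this for the group preserving every invariant measure of a minimal homeomorphism, with no restriction on the simplex of measures. These groups are of type I. Their duals are described by decompositions of the order unit of a dimension group, decorated with pure traces and Young diagrams.

As an application, such a group has Kazhdan's property (T) if and only if its invariant measures form a Bauer simplex. In particular, the group of every good measure has property (T). The group of a bad measure need not.

## Introduction

A probability measure $\mu$ on a Cantor set has a symmetry group $H_\mu$, consisting of the homeomorphisms that preserve it. For the *good* measures of Akin [Ak], this group is as large as possible: it matches any two clopen partitions having the same masses. Bezuglyi and Handelman [BH] placed goodness within the theory of simple dimension groups, where it makes sense for a whole simplex of measures at once.

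Accordingly, each countable noncyclic simple dimension group with order unit, $(G,u)$, has a symmetry group $H(G,u)$. These Polish groups include the closures of the full groups of all minimal homeomorphisms of the Cantor set [GW1, GPS]. They have been studied by Baire category and Fraïssé methods [IM, DKMN]. Here we work out their harmonic analysis.

The answer is known for two neighbouring groups. If the measure is forgotten, the group of all homeomorphisms is covered by Tsankov's theorem on oligomorphic groups [T], which extends work of Lieberman and Olshanski on the infinite symmetric group [L, O]. If the topology is forgotten, Neretin [N, §8.4] describes the irreducible representations of the automorphism group of a Lebesgue space.

Both of those groups are Roelcke precompact, a condition that implies property (T) [ET, I]. The group $H(G,u)$ never is, because the stabilizer of a proper nonempty clopen set has infinitely many double cosets. Barritault, Jahel, and Joseph [BJJ] went beyond the precompact case with the rational Urysohn space, where all representations come from actions on countable sets. For $H(G,u)$, the countable set of clopen partitions and the invariant measures both contribute. Also related are the results of Dudko and Medynets [DM1, DM2] on characters of countable full groups, which are likewise given by products of ergodic measures.

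Let $\mathbf Y$ be the set of Young diagrams, including the empty one. A *label* is a pair $(a,\lambda)$, where $0\ne a\in G^+$ and $\lambda$ is a finitely supported function from the pure traces to $\mathbf Y$. Theorem 4.4 identifies the unitary dual of $H(G,u)$ with the set of finitely supported functions
$$
\Theta:\{\text{labels}\}\to\mathbf Y\qquad\text{such that}\qquad \sum_{(a,\lambda)}|\Theta(a,\lambda)|\,a=u .
$$
It also shows that every factor representation is a multiple of an irreducible one. As far as we know, this is new even for fair coin tossing.

Glasner and Weiss [GW2] observed that property (T) forces the invariant measures of an action to form a Bauer simplex, that is, one whose extreme points form a closed set. Theorem 5.1 shows that for $H(G,u)$, the converse holds as well.

Section 1 fixes notation. Section 2 separates the contribution of the partitions from that of the measures, and section 3 identifies the latter. The two theorems are proved in sections 4 and 5, and section 6 has examples.

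## 1 The definitions ride into town

Throughout, $(G,u)$ is a countable noncyclic simple dimension group with order unit. Its simplex of normalized traces is $S(G,u)$, and $\partial_eS$ is the set of pure ones.

By [EHS], $(G,u)$ comes from a Bratteli diagram with a single root. After telescoping, any two vertices on consecutive levels are joined by at least two edges. Let $X$ be the path space, and let $[U]\in G^+$ be the class of a clopen set $U$. Define
$$
H=H(G,u)=\{h\in \operatorname{Homeo}(X) : [hU]=[U]\text{ for all clopen }U\}.
$$

A *partition* is a finite partition of $X$ into nonempty clopen sets, called its atoms. We write $\beta\le\alpha$ if $\beta$ is coarser than $\alpha$. The finest common coarsening is $\alpha\wedge\beta$, and the coarsest common refinement is $\alpha\vee\beta$. Let $H_\alpha$ be the subgroup preserving each atom of $\alpha$, and $N_\alpha$ the subgroup permuting the atoms. The $H_\alpha$ form a neighbourhood base at the identity.

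Let $\alpha_k$ be the partition into cylinders of length $k$. Let $\Gamma_k\subset H$ be the finite group that permutes paths of length $k$ with the same terminal vertex and leaves later edges alone. Put $\Gamma=\bigcup\Gamma_k$.

If $\alpha\le\alpha_k$, a *block* (of $\alpha$, at level $k$) is the set of cylinders that lie in a given atom and end at a given vertex. Thus $\Gamma_k\cap H_\alpha$ is the product of the symmetric groups of the blocks. For fixed $\alpha$, the least size of a block tends to infinity with $k$.

We use three standard facts.

1. If $0\le a\le[V]$, then $a=[U]$ for some clopen $U\subseteq V$. Two finite disjoint families of clopen sets with the same classes are matched by an element of $\Gamma$. Hence $\Gamma$ is dense in $H$. Two disjoint clopen sets with the same class are exchanged by an involution in $\Gamma$ that is the identity elsewhere, which we call a *swap*.

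2. The $\Gamma$-invariant probability measures are the measures $\mu_\tau(U)=\tau([U])$, for $\tau\in S(G,u)$. The ergodic ones correspond to pure traces. For nonempty clopen $C$, restriction is a bijection from the finite $\Gamma$-invariant measures onto the finite measures on $C$ invariant under the elements of $\Gamma$ supported in $C$. It preserves ergodicity.

3. Put $\|U\|=\max_\tau\mu_\tau(U)$. A cylinder of length $k$ has norm at most $2^{-k}$. For nonempty clopen $V$ we have $\min_\tau\mu_\tau(V)>0$, and $[U]\le[V]$ whenever $\|U\|$ is less than this minimum.

All representations of $H$ and its open subgroups are unitary and strongly continuous. In any of them, the vectors fixed by some $H_\gamma$ are dense: take the vector of least norm in the closed convex hull of an $H_\gamma$-orbit.

**LEMMA 1.1.** *Each of the following groups of homeomorphisms of a Cantor set is conjugate to some $H(G,u)$:*

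*(a) the group $H_\mu$ of a good measure;*

*(b) the closure of the topological full group of a minimal homeomorphism;*

*(c) the group preserving every invariant probability measure of a minimal homeomorphism, or of a minimal action of a countably infinite amenable group.*

*Proof.* Suppose a Cantor set carries a finitely additive $G^+$-valued function on its clopen sets. Suppose it has total mass $u$, vanishes only on $\emptyset$, and satisfies the first assertion of (1). Then a back-and-forth argument gives a homeomorphism onto $X$ carrying this function to $[\,\cdot\,]$.

For (a), take the subgroup of $\mathbf R$ generated by the clopen values [Ak]. For (b), take the dimension group $G$ of the homeomorphism. It has the required property [BH, §1], and the topological full group is dense in the group preserving classes [GPS]. For a homeomorphism in (c), take $G/\operatorname{Inf}G$. Finally, Glasner and Liu [GL] proved that every minimal Cantor action of a countably infinite amenable group has the same invariant probability measures as some minimal homeomorphism of the same space. $\bullet$

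## 2 The tame and the wild bunch

Call $g\in H$ *$\delta$-small* if it is the identity off a clopen set $U$ with $\|U\|<\delta$. This notion is invariant under conjugation.

Let $\pi$ be a representation and $L$ a subgroup. A vector $\xi$ is *$L$-tame* if
$$
\sup\{\|\pi(g)\xi-\xi\| : g\in L\text{ is $\delta$-small}\}\longrightarrow0\qquad(\delta\to0).
$$
The $L$-tame vectors form a closed subspace. It is invariant under the normalizer of $L$ and under the commutant $\pi(L)'$. Hence its projection $Q_L$ belongs to $\pi(L)''$. We abbreviate $Q_{H_\alpha}$ to $Q_\alpha$, and note that $Q_\beta\le Q_\alpha$ when $\beta\le\alpha$. A representation of $H_\alpha$ or $N_\alpha$ is *tame* if all its vectors are $H_\alpha$-tame.

The method of [JT, BJJ] rests on the commutation of the projections onto fixed vectors of open subgroups. For $H$, this fails already in $L^2(X,\mu_\tau)$. We show that the projections onto tame vectors do commute.

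**LEMMA 2.1.** *Let $\pi$ be a representation of $H$, let $\alpha\le\gamma$, and let $\eta$ be fixed by $H_\gamma$. For clopen $Z$, let $L_Z$ consist of the elements of $H_\alpha$ that are the identity on $Z$, and put $Q_Z=Q_{L_Z}$. Then $Q_Z\eta\to Q_\alpha\eta$ as $\|Z\|\to0$ through clopen sets meeting every atom of $\gamma$.*

*Proof.* All sets denoted by $Z$, with or without decorations, are assumed to meet every atom of $\gamma$. We have $Q_\alpha\le Q_Z\le Q_{Z'}$ when $Z\subseteq Z'$. For $h\in H_\gamma$, we have $\pi(h)Q_Z\eta=Q_{hZ}\eta$. Thus $f(Z)=\|Q_Z\eta\|^2$ is monotone and $H_\gamma$-invariant.

Let $c=\inf f$. Given $\epsilon>0$, choose $Z_0$ with $f(Z_0)<c+\epsilon^2$. By (1) and (3), every set of small enough norm can be moved into $Z_0$ by an element of $H_\gamma$. So if $Z$ and $Z'$ have small enough norm,
$$
\|Q_{Z\cup Z'}\eta-Q_Z\eta\|^2=f(Z\cup Z')-f(Z)<\epsilon^2 .
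$$
The same holds with $Z$ and $Z'$ interchanged. Hence $Q_Z\eta$ converges to a vector $\zeta$, and $\zeta$ is fixed by $H_\gamma$.

Now fix a set $Z$ that contains no atom of $\gamma$ and satisfies $\|Q_Z\eta-\zeta\|<\epsilon$. Let $g\in H_\alpha$ be $\delta$-small. If $\delta$ is small enough, some $h\in H_\gamma$ moves the support of $g$ off $Z$. Then $hgh^{-1}$ is a $\delta$-small element of $L_Z$. Since $Q_Z\eta$ is $L_Z$-tame,
$$
\|\pi(g)\zeta-\zeta\|=\|\pi(hgh^{-1})\zeta-\zeta\|\le2\epsilon+o(1)\qquad(\delta\to0).
$$
Thus $\zeta$ is $H_\alpha$-tame, and $\zeta=Q_\alpha\zeta=\lim Q_\alpha Q_Z\eta=Q_\alpha\eta$. $\bullet$

**PROPOSITION 2.2.** *In every representation of $H$, we have $Q_\alpha Q_\beta=Q_{\alpha\wedge\beta}$.*

*Proof.* Let $\eta$ be $H_\beta$-tame and fixed by $H_\gamma$, for some $\gamma\ge\alpha\vee\beta$. Such vectors are dense in the range of $Q_\beta$, because that range is a representation of $H_\beta$.

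Let $h\in H_\beta$ be $\delta$-small. Enclose its support in a clopen set $Z$ that meets every atom of $\gamma$ and has $\|Z\|<\delta$. Then $h$ commutes with every element of $L_Z$, so $\pi(h)$ commutes with $Q_Z$. Therefore
$$
\|\pi(h)Q_\alpha\eta-Q_\alpha\eta\|\le 2\|Q_Z\eta-Q_\alpha\eta\|+\|\pi(h)\eta-\eta\|.
$$
By Lemma 2.1, the right side tends to zero with $\delta$, uniformly in $h$. So $Q_\alpha$ preserves the range of $Q_\beta$, and the two projections commute.

It remains to show that a vector tame for both $H_\alpha$ and $H_\beta$ is tame for $H_{\alpha\wedge\beta}$. Call two atoms of $\alpha\vee\beta$ adjacent if they lie in a common atom of $\alpha$ or of $\beta$. The components of this graph correspond to the atoms of $\alpha\wedge\beta$. Choose a rooted spanning tree in each component.

Let $g\in H_{\alpha\wedge\beta}$ be supported in $U$, with $\|U\|<\delta$. Work through the trees from the leaves to the roots, moving $U$ as follows. At each nonroot atom, swap the part of the current set lying in that atom with a subset of the parent atom disjoint from the current set. For small $\delta$, there is room to do so by (3). Each swap is $2\delta$-small and belongs to $H_\alpha$ or $H_\beta$.

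The product $h$ of these swaps moves $U$ into the union of the roots. As $hgh^{-1}$ preserves each atom of $\alpha\wedge\beta$, it lies in $H_\alpha$. So $g$ is a product of at most $2|\alpha\vee\beta|+1$ elements of $H_\alpha\cup H_\beta$, each of them $2\delta$-small. $\bullet$

**COROLLARY 2.3.** *Every representation of $H$ has the form*
$$
\bigoplus_\alpha\operatorname{Ind}_{N_\alpha}^H\sigma_\alpha ,
$$
*where $\alpha$ runs over representatives of the $H$-orbits of partitions and each $\sigma_\alpha$ is tame. The intertwiners between two such sums are exactly those induced by bounded families of intertwiners between the corresponding $\sigma_\alpha$.*

*Proof.* Put $P_\alpha=Q_\alpha\prod_{\beta<\alpha}(1-Q_\beta)$. If $\alpha\ne\beta$, then $\alpha\wedge\beta$ is strictly coarser than one of them, so $P_\alpha P_\beta=P_\alpha Q_{\alpha\wedge\beta}P_\beta=0$. By induction, $Q_\alpha=\sum_{\beta\le\alpha}P_\beta$. Fixed vectors are tame, so $\sum_\alpha P_\alpha=1$. Since $\pi(h)P_\alpha\pi(h)^*=P_{h\alpha}$, we obtain the decomposition, with $\sigma_\alpha$ acting on the range of $P_\alpha$.

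Conversely, view a sum of the displayed form as a sum of fibres indexed by all partitions. The fibre at $\alpha$ is $H_\beta$-tame whenever $\alpha\le\beta$.

Suppose that $\alpha\not\le\beta$. Then some atom of $\beta$ meets two atoms of $\alpha$. For each $\delta$, the $\delta$-small swaps inside that atom carry $\alpha$ to infinitely many different partitions. If $\xi$ is $H_\beta$-tame and $\delta$ is small, the components of $\xi$ at all these partitions have nearly the same norm as its component at $\alpha$. Hence that component is zero.

Thus $Q_\beta$ projects onto the sum of the fibres at the partitions $\alpha\le\beta$, and $P_\alpha$ projects onto the fibre at $\alpha$. Intertwiners commute with the $P_\alpha$, which gives the last assertion. $\bullet$

## 3 Once upon a time in $X^n$

Fix a partition $\alpha$. Put $\Lambda_k=\Gamma_k\cap H_\alpha$ and $\Lambda=\bigcup\Lambda_k$, so that $\Lambda$ is dense in $H_\alpha$.

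Let $\Omega=\alpha\times\partial_eS$. For $\omega=(A,\tau)\in\Omega$, let $\mu_\omega$ be the normalized restriction of $\mu_\tau$ to $A$. Let $\kappa_\omega$ be the representation of $H_\alpha$ on $L^2_0(A,\mu_\omega)$, the space of functions with mean zero. A *tensor integral of degree $n$* is a representation
$$
\int_Y^\oplus\kappa_{\omega_1(y)}\otimes\dots\otimes\kappa_{\omega_n(y)}\,dm(y),
$$
where $(Y,m)$ is a standard finite measure space and the maps $\omega_i:Y\to\Omega$ are Borel. In degree zero, this is a multiple of the trivial representation. Testing on locally constant functions shows that tensor integrals are continuous and tame.

**LEMMA 3.1.** *Let $C_1,\dots,C_r$ be atoms of a partition $\gamma$, with repetitions allowed. Let $\nu$ be a finite measure on $C_1\times\dots\times C_r$. Suppose it is invariant under the diagonal action of $\Gamma\cap H_\gamma$ and is carried by the tuples of distinct points. Then $\nu$ is the restriction of*
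$$
\int\mu_{\tau_1}\times\dots\times\mu_{\tau_r}\,dm(\tau_1,\dots,\tau_r)
$$
*for some finite measure $m$ on $(\partial_eS)^r$.*

*Proof.* Take $k$ large. Let $L_k$ be the product, over $i$, of the subgroups of $\Gamma_k$ supported in $C_i$, acting coordinatewise. Let $\nu_k$ be the average of $\nu$ over $L_k$, and let $s_k$ be the least size of a block of $\gamma$.

A *box* will mean a product of $r$ cylinders of length $k$. Within an $L_k$-orbit of boxes, those with distinct sides make up a proportion at least $1-r^2/s_k$. They form a single orbit of the diagonal group $\Gamma_k\cap H_\gamma$, so they all have the same $\nu$-measure. Hence each such box $W$ satisfies
$$
\nu_k(W)\ge(1-r^2/s_k)\,\nu(W).
$$
The total $\nu$-measure of the other boxes tends to zero. Since $\nu$ and $\nu_k$ have equal mass, $\sum_W|\nu_k(W)-\nu(W)|\to0$. It follows that $\nu$ is invariant under $\bigcup L_k$.

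An ergodic measure for this product action is a product of ergodic measures, as in [BH, Lemma A.1]. Indeed, its first marginal is ergodic. Conditioning on an event in the other coordinates gives an invariant probability measure absolutely continuous with respect to that marginal, and hence equal to it. Ergodic decomposition and (2) now give the result. The measure $m$ is finite by (3). $\bullet$

**PROPOSITION 3.2.** *Every tame representation of $H_\alpha$ is contained in a direct sum of tensor integrals.*

*Proof.* Let $\pi$ be nonzero and tame. By Zorn's lemma, it suffices to embed one nonzero subrepresentation. By density, it suffices to do this for $\Lambda$.

(i) *A bound on the degree.* Choose a unit vector $\xi$. Choose $\delta>0$ so that $5\delta$-small elements of $H_\alpha$ move $\xi$ by at most $1/4$. Choose $n$ with $e^{-\delta n/2}\le1/2$. Take $k$ so large that $\delta|b|\ge1$ and $|b|\ge2$ for every block $b$.

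An irreducible representation of $\Lambda_k$ is given by one Young diagram with $|b|$ cells for each block $b$. Let $d_b$ be the number of cells below its first row, and call $d=\sum_b d_b$ the *depth*.

Let $T_b$ be the mean of the transpositions of $b$. By Frobenius's formula, used as in [DS], $T_b$ acts as the scalar $\binom{|b|}2^{-1}\sum(j-i)$, where the sum is over the cells $(i,j)$ of the diagram. Every row has length at most $|b|-d_b$, so this scalar is at most
$$
\frac{|b|-d_b-1}{|b|-1}\le1-\frac{d_b}{|b|}.
$$
Hence
$$
R=\prod_b\Big(\frac{1+T_b}2\Big)^{\lceil\delta|b|\rceil}
$$
acts as a scalar in $[0,e^{-\delta d/2}]$.

On the other hand, $R$ is an average of permutations that move at most $4\delta|b|$ cylinders of each block $b$. These permutations are $5\delta$-small, so $\|\pi(R)\xi-\xi\|\le1/4$. If $\xi_k$ is the component of $\xi$ of depth at most $n$, it follows that $\|\xi-\xi_k\|\le1/2$.

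Let $\rho$ be the permutation representation of $\Lambda$ on $\ell^2(X^n)$, and let $J$ be its kernel in $\mathbf C[\Lambda]$. By Young's rule, every irreducible representation of $\Lambda_k$ of depth at most $n$ occurs in $\ell^2(\alpha_k^{\,n})$. Choosing one infinite tail at each vertex of level $k$ embeds $\alpha_k$ in $X$ as a $\Lambda_k$-set. So these irreducible representations occur in $\rho$, and each element of $J$ kills $\xi_k$ for all large $k$.

A weak cluster point of the $\xi_k$ is therefore a nonzero vector killed by $J$. The vectors killed by $J$ form a closed invariant subspace. We restrict $\pi$ to it.

(ii) *Adjoining the functions on $X^n$.* Each $\mathbf C[\Lambda_k]$ is a finite-dimensional C\*-algebra. Thus $\pi(J)=0$ implies $\|\pi(a)\|\le\|\rho(a)\|$ for all $a\in\mathbf C[\Lambda]$.

Choose a unit vector $\eta$ fixed by $H_\gamma$, for some $\gamma\ge\alpha$. It defines a state on the C\*-algebra generated by $\rho(\Lambda)$. Extend this state to the C\*-algebra generated by $\rho(\Lambda)$ and the multiplication operators $C(X^n)$.

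Let $\zeta$ be the cyclic vector of the GNS representation of the extension. We omit that representation from the notation. Then $\langle g\zeta,\zeta\rangle=\langle\pi(g)\eta,\eta\rangle$ for $g\in\Lambda$. In particular, $\Gamma\cap H_\gamma$ fixes $\zeta$.

Every Borel set $E\subseteq X^n$ has a spectral projection $1_E$, and $g1_Eg^{-1}=1_{gE}$. The measure $\nu(E)=\|1_E\zeta\|^2$ is invariant under $\Gamma\cap H_\gamma$.

(iii) *Computing the coefficients.* Divide $X^n$ into finitely many Borel sets $B$, according to which coordinates are equal and which atoms of $\gamma$ contain them. Then $\zeta=\sum_B1_B\zeta$. So the representation of $\Lambda$ generated by $\zeta$ is contained in the direct sum of those generated by the vectors $1_B\zeta$.

Fix $B$ and $g\in\Lambda$, and let $x\in B\cap g^{-1}B$. Choose $k$ so that $g\in\Lambda_k$, so that $\gamma\le\alpha_k$, and so that distinct coordinates of $x$ lie in distinct cylinders of length $k$. The element $g$ keeps each of these cylinders in its block of $\gamma$. Hence $g$ agrees on all of them with some $g'\in\Gamma_k\cap H_\gamma$.

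If $W$ is the box containing $x$, then $\rho(g)1_W=\rho(g')1_W$. Consequently
$$
g1_E\zeta=g'1_E\zeta=1_{gE}\zeta\qquad\text{for all Borel }E\subseteq W.
$$
The set $B\cap g^{-1}B$ is a countable disjoint union of such sets $E$. Adding, we obtain
$$
\langle g1_B\zeta,1_B\zeta\rangle=\langle g1_{B\cap g^{-1}B}\,\zeta,\zeta\rangle=\nu(B\cap gB).
$$

Deleting repeated coordinates identifies $B$ with the tuples of distinct points in some product $C_1\times\dots\times C_r$ of atoms of $\gamma$. By Lemma 3.1,
$$
\nu(B\cap gB)=\int\prod_{i=1}^r\mu_{\tau_i}(C_i\cap gC_i)\,dm .
$$
This is the matrix coefficient of $1_{C_1}\otimes\dots\otimes1_{C_r}$ in $\int^\oplus\bigotimes_iL^2(X,\mu_{\tau_i})\,dm$. Under $H_\alpha$, we have $L^2(X,\mu_\tau)\cong\bigoplus_{A\in\alpha}(\mathbf C\oplus\kappa_{(A,\tau)})$. So this direct integral is a finite sum of tensor integrals. $\bullet$

## 4 The roundup

We keep the notation of section 3, and now decompose the tensor integrals.

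**LEMMA 4.1.** *Let $m$ be a finite measure on $\Omega$. The von Neumann algebra generated by $\int^\oplus_\Omega\kappa_\omega\,dm$ consists of all decomposable operators.*

*Remark.* Taking $m$ supported on two points shows that the $\kappa_\omega$ are irreducible and pairwise inequivalent.

*Proof.* Call the algebra $\mathcal N$. We must show that $\mathcal N'=L^\infty(m)$. For $A\in\alpha$, consider the elements of $\Lambda$ supported in $A$. The projection onto their fixed vectors is the indicator of the complement of $\{A\}\times\partial_eS$. It is central in $\mathcal N$, so we may assume that $m$ is carried by one set $\{A\}\times\partial_eS$.

Choose a nonempty clopen $U\subset A$ with $[U]\le[A\setminus U]$. Let $p\in\mathcal N$ project onto the vectors fixed by the stabilizer of $U$ in $\Lambda$. By (2), in the fibre at $\omega$ this is the rank one projection onto $f_\omega=1_U-\mu_\omega(U)$.

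For clopen $V\subseteq U$, let $s_V$ swap $V$ with a subset of $A\setminus U$. Then
$$
p(1-s_V)p=\frac{\mu_\omega(V)}{\mu_\omega(U)(1-\mu_\omega(U))}\;p .
$$
These countably many functions of $\omega$ determine $\mu_\omega|U$ up to a scalar, so they separate points by (2). Hence $p\mathcal Np$ contains $L^\infty(m)p$, which is maximal abelian on the range of $p$. An operator in $\mathcal N'$ therefore agrees on that range with an element of $L^\infty(m)$.

It remains to check that the translates of the range of $p$ span a dense subspace. For this it suffices that $f_\omega$ be cyclic in each fibre. For large $k$, every block in $A$ has cylinders both inside and outside $U$. So the translates of $f_\omega$ span all differences $1_W-1_{W'}$ of cylinders in the same block. If a function is orthogonal to all of these, its conditional expectation on $\alpha_k$ is $\Lambda_k$-invariant for every large $k$. The function is then $\Lambda$-invariant, and hence zero. $\bullet$

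Let $\pi$ be a finite sum of tensor integrals. Given a bounded Borel field of operators $b(\omega)$ on the spaces of the $\kappa_\omega$, let $\Phi(b)$ act in each fibre of $\pi$ as
$$
b(\omega_1(y))\otimes\dots\otimes b(\omega_n(y)).
$$
In degree zero, $\Phi(b)$ is the identity.

**LEMMA 4.2.** *Every such operator $\Phi(b)$ belongs to $\pi(H_\alpha)''$.*

*Remark.* The first step is a clopen version of the approximation of Markov operators by automorphisms; compare [N, §8.4].

*Proof.* For $a\in\mathbf C[\Lambda]$, write $\Phi(a)$ for the operator obtained from the field $\kappa_\omega(a)$.

First suppose that $a=\sum t_jg_j$ is a convex combination of elements of $\Lambda_k$. For $l>k$, choose $l'$ much larger than $l$. Colour the paths from level $l$ to level $l'$ so that, for each pair of endpoints, the proportion having colour $j$ is within $1/l$ of $t_j$.

Let $h_l$ act as $g_j$ on the points whose segment from level $l$ to level $l'$ has colour $j$. The $g_j$ leave that segment alone, so $h_l\in\Lambda$. For all clopen $U,V$ and every invariant measure $\mu$,
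$$
\mu(h_lU\cap V)\longrightarrow\sum_jt_j\,\mu(g_jU\cap V).
$$
Thus $\kappa_\omega(h_l)\to\kappa_\omega(a)$ weakly for every $\omega$. By dominated convergence, $\pi(h_l)\to\Phi(a)$ weakly.

The operator $\Phi(\sum t_jg_j)$ is a polynomial in the $t_j$. So it belongs to $\pi(H_\alpha)''$ for all complex $t_j$ with sum $1$.

To remove the condition on the sum, let $e_l$ be the mean of the elements of $\Lambda_l$. By ergodicity, $\kappa_\omega(e_l)\to0$ strongly. Apply the preceding case to $a+(1-\sum t_j)e_l$ and let $l\to\infty$. This gives $\Phi(a)\in\pi(H_\alpha)''$ for every $a\in\mathbf C[\Lambda]$.

Finally, let $m$ be the sum of the distributions of the finitely many maps $\omega_i$. By Lemma 4.1 and Kaplansky's density theorem, $b$ is a strong limit, in $\int^\oplus\kappa_\omega\,dm$, of a bounded sequence of operators coming from elements $a_i\in\mathbf C[\Lambda]$. A subsequence converges strongly in almost every fibre. Along it, $\Phi(a_i)\to\Phi(b)$ strongly. $\bullet$

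For a Young diagram $D$, let $\mathbf S_D$ be the corresponding Schur functor on Hilbert spaces, with $\mathbf S_\emptyset=\mathbf C$. We use Schur–Weyl duality in the following form [S]. If $\mathcal K$ is infinite-dimensional, the spaces $\mathbf S_D\mathcal K$ are irreducible and pairwise inequivalent under the unitary group of $\mathcal K$. Moreover, $\mathcal K^{\otimes n}$ is a finite sum of copies of those with $|D|=n$.

For nonempty clopen $A$ and finitely supported $\lambda:\partial_eS\to\mathbf Y$, put
$$
\mathbf S_\lambda(A)=\bigotimes_\tau\mathbf S_{\lambda(\tau)}L^2_0(A,\mu_\tau).
$$

**PROPOSITION 4.3.** *The representations $\bigotimes_{A\in\alpha}\mathbf S_{\lambda_A}(A)$ of $H_\alpha$ are irreducible and pairwise inequivalent. Every tame factor representation of $H_\alpha$ is a multiple of one of them.*

*Proof.* Consider a finite sum of tensor products of the $\kappa_\omega$. By Lemma 4.2, $H_\alpha$ generates on it the same von Neumann algebra as the product of the unitary groups of the distinct spaces involved. Schur–Weyl duality gives the first assertion. It also shows that each such tensor product is a finite sum of the listed representations.

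By Proposition 3.2, a tame factor representation has a nonzero subrepresentation $\sigma$ contained in a tensor integral. It is quasi-equivalent to $\sigma$.

For a Borel set $E\subseteq\Omega$, apply Lemma 4.2 to the scalar field equal to $1/2$ on $E$ and to $1$ elsewhere. Multiplication by
$$
2^{-\#\{i\,:\,\omega_i(y)\in E\}}
$$
then belongs to the von Neumann algebra of the tensor integral. It is central, so it acts as a scalar on $\sigma$.

As $E$ runs through a countable base of $\Omega$, these functions determine the multiset $\{\omega_1(y),\dots,\omega_n(y)\}$. Thus $\sigma$ is supported where this multiset takes one fixed value. On that set, the tensor integral is a multiple of a single tensor product. The second assertion follows. $\bullet$

Now let $\Theta$ be a finitely supported function from labels to $\mathbf Y$ with $\sum|\Theta(a,\lambda)|\,a=u$. By (1), there is a partition $\alpha$ whose atoms carry labels $([A],\lambda_A)$, with each label $\ell$ used exactly $|\Theta(\ell)|$ times. This labelled partition is unique up to the action of $H$.

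Let $L\subseteq N_\alpha$ be the subgroup preserving labels. It acts naturally on $\bigotimes_A\mathbf S_{\lambda_A}(A)$, with $h$ carrying the factor at $A$ to the factor at $hA$. By (1),
$$
L/H_\alpha\cong\prod_\ell\operatorname{Sym}(|\Theta(\ell)|).
$$
The diagrams $\Theta(\ell)$ therefore define an irreducible representation $\theta$ of this quotient. Set
$$
\pi_\Theta=\operatorname{Ind}_L^H\Big(\theta\otimes\bigotimes_{A\in\alpha}\mathbf S_{\lambda_A}(A)\Big).
$$

**THEOREM 4.4.** *Let $(G,u)$ be a countable noncyclic simple dimension group with order unit, and let $H=H(G,u)$.*

*(a) Every representation of $H$ is contained in a direct sum of representations induced from tensor integrals of the subgroups $H_\alpha$.*

*(b) The $\pi_\Theta$ are irreducible and pairwise inequivalent, and every factor representation of $H$ is a multiple of one of them. In particular, they exhaust the unitary dual, and $H$ is of type I.*

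*(c) Every representation of $H$ is a direct sum of irreducible ones if and only if $G$ has only countably many pure normalized traces.*

*Proof.* (a) A representation of $N_\alpha$ is contained in the one induced from its restriction to the finite index subgroup $H_\alpha$. Now apply Corollary 2.3 and Proposition 3.2.

(b) By Corollary 2.3, it suffices to classify the tame factor representations $\sigma$ of each $N_\alpha$. The finite group $N_\alpha/H_\alpha$ acts on the centre of $\sigma(H_\alpha)''$ and fixes only the scalars. So that centre is finite-dimensional. By Proposition 4.3, $\sigma|H_\alpha$ is a sum of the irreducible representations listed there.

Inducing one of these to $N_\alpha$ gives a representation with finite-dimensional commutant. Hence $\sigma$ is a sum of irreducible representations. Being a factor representation, it is a multiple of one.

The stabilizer in $N_\alpha$ of the equivalence class of $\bigotimes_A\mathbf S_{\lambda_A}(A)$ is the group $L$ above, and the representation extends to $L$. We can thus apply Clifford theory for a normal subgroup of finite index. The irreducible representations of $N_\alpha$ lying over this class are obtained, without repetition, by tensoring the extension with an irreducible representation of $L/H_\alpha$ and inducing. Inducing further to $H$ gives exactly the $\pi_\Theta$.

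(c) If $\partial_eS$ is countable, every tensor integral is a direct sum of irreducible representations. By the proof of (b), the same holds after induction to $H$, and (a) applies.

Otherwise, the Polish space $\partial_eS$ carries a nonatomic probability measure $m$. By Lemma 4.1, the representation $\int^\oplus L^2_0(X,\mu_\tau)\,dm$ has commutant $L^\infty(m)$. So it has no irreducible subrepresentation. $\bullet$

## 5 High noon for Bauer simplices

A topological group has *property (T)* if there are a compact subset $K$ and $\epsilon>0$ with the following property. In every representation without nonzero invariant vectors, each unit vector is moved at least $\epsilon$ by some element of $K$.

**THEOREM 5.1.** *The group $H(G,u)$ has property (T) if and only if $S(G,u)$ is a Bauer simplex. In that case, one can take $\epsilon=1/2$, with $K$ the union of two compact subgroups.*

*Remark.* Necessity is the argument of [GW2]. For sufficiency, we control tensor products by averaging projections on a single factor, in the spirit of Bekka's notion of an amenable representation [Be].

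*Proof. Necessity.* If $\mu$ is ergodic, then $L^2_0(X,\mu)$ has no nonzero invariant vectors. Hence
$$
\max_{g\in K}\mu(gU\mathbin\triangle U)\ge\epsilon^2\mu(U)(1-\mu(U))\qquad\text{for every clopen }U.
$$
Each set $\{gU:g\in K\}$ is finite, so this is a closed condition on $\mu$. An invariant measure satisfying it is ergodic, as one sees by approximating an invariant Borel set by clopen sets. Thus $\partial_eS$ is closed.

*Sufficiency.* Suppose that $\partial_eS$ is compact.

(i) *Telescoping.* For a cylinder $c$, let $M_l1_c$ be the average of $1_c$ over $\Gamma_l$. For every invariant measure, this is the conditional expectation of $1_c$ given the vertex at level $l$.

The functions $\tau\mapsto\|M_l1_c-\mu_\tau(c)\|_{L^2(\mu_\tau)}$ are continuous. On $\partial_eS$ they decrease to zero, by ergodicity. By Dini's theorem, the convergence there is uniform.

We may therefore telescope the diagram, choosing level $k+1$ after level $k$, so that the following estimates hold for all $k\ge1$. Let $q_k$ be the least number of edges joining a vertex of level $k$ to a vertex of level $k+1$. Let $r_k$ be the number of ordered partitions coarser than $\alpha_k$. Let $m_k=\min\{\mu_\tau(c):c\in\alpha_k,\ \tau\in S(G,u)\}$. We require, for all pure $\tau$,
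$$
\frac{r_k}{q_k}\le\frac1{25},\qquad
|\alpha_k|\Big(\frac1{q_k-1}+\frac1{m_k}\sum_{c\in\alpha_k}\|M_{k+1}1_c-\mu_\tau(c)\|_{L^1(\mu_\tau)}\Big)\le\frac1{25}.\tag{$*$}
$$

Let $D_k$ be the finite group that permutes the two-edge segments from level $k-1$ to level $k+1$ having the same endpoints, and leaves all other edges alone. The products
$$
K_{\rm odd}=\prod_{k\text{ odd}}D_k,\qquad K_{\rm even}=\prod_{k\text{ even}}D_k
$$
are compact subgroups of $H$. The one containing $D_k$ permutes the atoms of $\alpha_{k-1}$, and also those of $\alpha_{k+1}$.

(ii) *The estimate to be proved.* By Theorem 4.4(a), a representation without nonzero invariant vectors is contained in a sum of representations of two kinds. On each kind, we define projections $0=E_0\le E_1\le\cdots$ increasing to $1$.

The first kind is induced from $H_\alpha$, with $\alpha\ne\{X\}$. Its fibres are indexed by ordered partitions having at least two atoms. Let $E_k$ project onto the fibres whose partitions are coarser than $\alpha_k$.

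The second kind is a tensor integral of $H$ of positive degree. Let $E_k$ be conditional expectation on $\alpha_k$ in the first tensor factor.

Put $\Delta_k=E_k-E_{k-1}$. We claim that, for both kinds,
$$
\frac1{|D_k|}\sum_{g\in D_k}g^{-1}\Delta_kg\le\frac1{25}(E_{k+1}-E_{k-1}).\tag{$**$}
$$
The projection $E_{k+1}-E_{k-1}$ dominates $\Delta_k$ and commutes with $D_k$. So it is enough to bound the norm of the left side by $1/25$.

(iii) *The first kind.* On the fibre at $\beta$, the left side of $(**)$ is a scalar. This scalar is the proportion of the orbit $D_k\beta$ that is coarser than $\alpha_k$ but not coarser than $\alpha_{k-1}$.

Suppose the orbit has such a member. Then there are a path $p$ of length $k-1$ and two edges $e,e'$ for which the cylinders $pe$ and $pe'$ lie in different atoms of that member. Fix a segment $e'f'$. There are at least $q_k$ segments $ef$ with the same endpoints. Transposing each in turn with $e'f'$ produces $q_k$ different ordered partitions. So the proportion is at most $r_k/q_k\le1/25$.

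(iv) *The second kind.* It suffices to work in $L^2_0(X,\mu_\tau)$ with $\tau$ pure. Let $\xi$ be a unit vector in the range of $\Delta_k$. Then $\xi$ is $\alpha_k$-measurable, has mean zero on each atom of $\alpha_{k-1}$, and satisfies $\|\xi\|_\infty^2\le1/m_k$.

Let $F\xi$ be its average over $D_k$. This is the conditional expectation of $\xi$ given the atom of $\alpha_{k-1}$ and the vertex at level $k+1$. Using the mean zero condition, we get
$$
\|F\xi\|_1=\sum_{p\in\alpha_{k-1}}\|M_{k+1}(\xi1_p)\|_1
\le\|\xi\|_\infty\sum_{c\in\alpha_k}\|M_{k+1}1_c-\mu_\tau(c)\|_1 .
$$
Also $\|F\xi\|_2^2\le\|\xi\|_\infty\|F\xi\|_1$.

The $\alpha_{k+1}$-measurable functions form a sum of natural permutation representations of the symmetric groups making up $D_k$. Their nontrivial irreducible constituents have dimension at least $q_k-1$. By Schur orthogonality, every unit vector $\eta$ satisfies
$$
\frac1{|D_k|}\sum_{g\in D_k}|\langle g\eta,\xi\rangle|^2\le\|F\xi\|_2^2+\frac1{q_k-1}.
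$$
Now sum over an orthonormal basis of the range of $\Delta_k$, which has at most $|\alpha_k|$ elements. The second inequality of $(*)$ gives $(**)$.

(v) *Conclusion.* The inequality $(**)$ passes to direct sums. Put
$$
P_{\rm odd}=\sum_{k\text{ odd}}\Delta_k,\qquad P_{\rm even}=\sum_{k\text{ even}}\Delta_k=1-P_{\rm odd}.
$$
For odd $k$, the projections $E_{k+1}-E_{k-1}$ are mutually orthogonal and commute with $K_{\rm odd}$. Average $(**)$ over $K_{\rm odd}$ and sum over odd $k$. For every unit vector $\xi$, this gives
$$
\int_{K_{\rm odd}}\|P_{\rm odd}\,g\xi\|^2\,dg\le\frac1{25}.
$$
The same holds with even in place of odd.

One of the two projections, say $P_{\rm odd}$, satisfies $\|P_{\rm odd}\xi\|\ge1/\sqrt2$. Some $g\in K_{\rm odd}$ satisfies $\|P_{\rm odd}\,g\xi\|\le1/5$. Therefore
$$
\|g\xi-\xi\|\ge\frac1{\sqrt2}-\frac15>\frac12.\qquad\bullet
$$

## 6 Good and bad examples

**EXAMPLE 1.** *Good measures.*

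Let $\mu$ be good. There is just one normalized trace, so a label consists of a positive number and a single Young diagram. The dual of $H_\mu$ is countable, every representation is a direct sum of irreducible ones, and $H_\mu$ has property (T).

For the partition $\{X\}$, the list consists of the Schur functors of $L^2_0(X,\mu)$. All its other members involve a nontrivial decomposition of $1$ into clopen values.

**EXAMPLE 2.** *A bad measure whose group has property (T) and an uncountable dual.*

Following [BH, Example 5], give $G=\mathbf Q[x]$ the strict ordering from $[0,1]$. Let $\tau$ be evaluation at a transcendental point of that interval. This trace is one to one, and so is bad in the terminology of [BH].

A homeomorphism preserving the single measure $\mu=\mu_\tau$ must then preserve every class $[U]$. Hence $H_\mu=H(G,1)$. The pure traces form the compact space $[0,1]$, so $H_\mu$ has property (T). By Theorem 4.4, it has uncountably many irreducible representations, and also representations with no irreducible summand.

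**EXAMPLE 3.** *A bad measure whose group does not have property (T).*

Let $S$ be a metrizable Choquet simplex that is not Bauer, and let $\tau$ be an extreme point. Choose a dense sequence $(f_i)$ in $\operatorname{Aff}S$. By adding constants that tend to zero, arrange that $1,f_1(\tau),f_2(\tau),\dots$ are rationally independent.

Let $G$ be the group generated by $1$ and the $f_i$, with the strict ordering. It is a simple dimension group with trace space $S$ [EHS], and $\tau$ is one to one on it. As in Example 2, $H_{\mu_\tau}=H(G,1)$. By Theorem 5.1, this group does not have property (T).

The methods above require $H_\mu$ to be of the form $H(G,u)$. We have not classified the representations of $H_\mu$ for an arbitrary measure, and the ugly measures of [BH] remain at large.
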